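\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill $\square$\vskip .2cm}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{{\cal F}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Speed of social learning under random sampling via branching estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequential learning model, in which each Bayesian agent sees a private
signal and the actions of $k$ randomly sampled predecessors, is studied.
For $k=1$ and signals with power-law tails, the error probability decays
only logarithmically. For $k=2$ and symmetric signals with such tails, the
decay is shown to be polynomial, and the sharp exponents are found. Let
$\gamma$ be the total variation distance between the signal laws and
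$\alpha$ their tail index. If $2\alpha\gamma<1$, the error is asymptotic to
$Cn^{-\gamma}$. If $2\alpha\gamma>1$, then for an open dense set of signal
laws its exponent oscillates forever between $\gamma$ and
$\gamma/(\alpha(1+\gamma))$. It is also shown that the expected number of
mistakes is infinite for every $k$ and all decision rules.
\end{abstract}

\noindent{\sl AMS subject classifications}: Primary 60J10; secondary 60J85, 91D15.

\section{Introduction and results}

Sequential models of social learning originate with Banerjee \cite{B} and
Bikhchandani, Hirshleifer and Welch \cite{BHW} (cf. \cite{BHTW} for a
survey). Agents guess an unknown binary state one after another, each using
a private signal and some information about earlier guesses. When signals
can be arbitrarily strong, the probability of a wrong guess tends to zero,
both when the whole history is observed \cite{SS00} and on very general
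networks \cite{ADLO}. One then asks how fast it does so, and whether learning
is ``efficient,'' meaning that the expected number of mistakes is finite.
Much is known when agents see the whole history or their immediate
predecessor (see \cite{HMT}, \cite{LADO}, \cite{RV}, and \cite{BHJ} for
recent work).

In the standard description of ``word of mouth,'' each agent instead
consults $k$ predecessors chosen at random. This was studied by Banerjee and
Fudenberg \cite{BF} for a continuum of agents, and by Smith and S{\o}rensen
\cite{SS13} for a sequence of individuals (see also \cite{MR}). It is shown
in \cite{SS13} that unbounded signals lead to learning for every $k$.
However, the rates of which we are aware concern $k=1$, for which Lobel,
Acemoglu, Dahleh and Ozdaglar \cite{LADO} obtained logarithmic bounds. In
that case the mean error obeys a closed recursion. For $k\geq 2$ it does
not, since an agent must allow for the chance that her whole sample comes
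from a mistaken ``herd.'' To our knowledge, neither the rate nor the question
of efficiency has been settled for any $k\geq 2$.

In this note we find the sharp rates for $k=2$ and symmetric signals, and
settle efficiency for all $k$. The actions form a nonlinear urn, as in
\cite{SS13}. While one action is rare, its count grows like a
continuous-time branching process with immigration, run in time $\log n$.
The link between urns and such processes is due to Athreya and Karlin
\cite{AK}, and we use it at the level of moments. That a divided sample
restores the role of private information is an idea from \cite{BF}. The new
feature here is that the immigration rate is itself determined, after a long
delay, by the law of the urn.

\subsection{Model}
A state $\theta$ is uniform on $\{0,1\}$. Given $\theta$, agents
$1,2,\ldots$ receive independent signals with law $Q_\theta$, where $Q_0$
and $Q_1$ are mutually absolutely continuous. Agent $1$ sees only her signal.
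For $n\geq 1$, agent $n+1$ also draws $k$ of the first $n$ agents, uniformly
with replacement, and is told how many of the draws took action $1$. Each
agent knows her own index, and takes as her action the state which is more
likely given what she sees.

Let $p_n$ be the probability that agent $n$ is wrong. Let $W_n$ and
$R_n=n-W_n$ be the numbers of wrong and right actions among the first $n$,
and put $X_n=W_n/n$.

Write $\ell$ for the log-likelihood ratio of a signal in favor of the true
state. Except in Theorem \ref{ineff}, we assume that signals are symmetric
and unbounded, in the following sense:
\begin{itemize}
\item[(S)] The law $\mu$ of $\ell$ is the same in both states, has no atoms,
and $H(u)=P(\ell>u)$ is positive for all $u$.
\end{itemize}
Ties then have probability zero, and a change of measure gives
\begin{equation}\label{sym}
P(\ell<-u)\ =\ E[e^{-\ell};\ \ell>u].
\end{equation}
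Conversely, every law satisfying (\ref{sym}) comes from a symmetric pair
$Q_0,Q_1$. Define
$$\gamma\ =\ 2H(0)-1\ \in\ (0,1),\qquad \kappa\ =\ \frac{\gamma}{1+\gamma},
\qquad \Psi(u)\ =\ -\log H(u).$$
Here $\gamma$ is the total variation distance between $Q_0$ and $Q_1$.

We say $\mu$ has {\it tail index} $\alpha\in[0,\infty]$ if
$\Psi(u)/u\to\alpha$ as $u\to\infty$. When $\alpha=\infty$, we also require
$\Psi$ to be regularly varying. For $0<\alpha<\infty$, the likelihood ratio
$e^\ell$ has a power-law tail. For instance, ``uniform beliefs,'' where the
posterior given one signal is uniform on $[0,1]$, have $\gamma=1/2$ and
$H(u)\sim 2e^{-u}$. Gaussian signals have $\alpha=\infty$.

\subsection{Results}
We begin with the rates which two observations guarantee. We read
$\kappa/0=\infty$ and $\kappa/\infty=0$.

\begin{thm}\label{rate}
Let $k=2$ and assume (S).

(i) The sequence $n^\gamma p_n$ converges to a limit in $(0,\infty]$.

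(ii) The limit is finite if $H(u)\geq ce^{-u/(2\gamma)}$ for some $c>0$ and
all $u\geq 0$. In particular, it is finite if $\mu$ has tail index
$\alpha<1/(2\gamma)$.

(iii) If $\mu$ has tail index $\alpha<\infty$, then
$$p_n\ \leq\ n^{-\min\{\gamma,\ \kappa/\alpha\}+o(1)}.$$

(iv) If $\mu$ has tail index $\alpha\leq\infty$, then
$$X_n\ \leq\ n^{-\min\{\gamma,\ \kappa+\kappa/\alpha\}+o(1)}\quad a.s.$$
\end{thm}

\begin{remark}\rm
For $k=1$ and $0<\alpha<\infty$, the error is $(\log n)^{-1/\alpha+o(1)}$
(Remark \ref{one}). A second observation therefore shortens exponentially
the time needed to reach a given accuracy. For uniform beliefs, part (ii)
applies, and $p_n\sim 1/\log n$ becomes $p_n\sim Cn^{-1/2}$. By part (iv),
the realized proportion of mistakes decays polynomially even for Gaussian
signals.
\end{remark}

The next result shows that the threshold in (ii), and beyond it the exponent
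in (iii), are sharp. Put $r_n=\log(1/p_n)/\log n$. Call a law with tail index
$\alpha>1/(2\gamma)$ {\it intermittent} if
$$\limsup_{n\to\infty}r_n\ =\ \gamma\qquad{\rm and}\qquad
\liminf_{n\to\infty}r_n\ =\ \kappa/\alpha.$$
For $\alpha<\infty$, let ${\cal M}(\alpha,\gamma)$ be the set of laws
satisfying (S) with the given $\alpha$ and $\gamma$, under the metric
$$d(\mu,\tilde\mu)\ =\ \sup_{u\geq 0}\frac{|\Psi(u)-\tilde\Psi(u)|}{1+u}.$$

\begin{thm}\label{inter}
Let $k=2$.

(i) For $1/(2\gamma)<\alpha<\infty$, the intermittent laws form an open dense
subset of ${\cal M}(\alpha,\gamma)$. Any other law in
${\cal M}(\alpha,\gamma)$ has $\liminf r_n=\min\{\gamma,1/\alpha\}$.

(ii) The Gaussian signals $Q_\theta=N(\theta\sigma,1)$ are intermittent for
all sufficiently large $\sigma$.
\end{thm}

\begin{remark}\rm
As $\alpha$ crosses $1/(2\gamma)$, the generic value of $\liminf r_n$ jumps
from $\gamma$ down to $2\gamma^2/(1+\gamma)$. For Gaussian signals and a fully
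observed history, the public log-likelihood ratio is a.s. of order
$\sqrt{\log n}$ \cite{HMT}, so the error is at least $e^{-C\sqrt{\log n}}$. By
part (ii), with precise signals, a population which samples two actions
does better than this by a power of $n$ for infinitely many $n$.
\end{remark}

\begin{remark}\rm
Informally, the oscillation arises as follows. A mistaken herd is broken by
``immigrants,'' agents whose signals overturn a unanimous sample. An
immigrant at time $m$ affects the proportions only at time $m^{1/\kappa}$.
Meanwhile immigration goes on, far in excess of what is needed. Mistaken
herds then become so unlikely that almost nobody overturns a unanimous
sample, and the few herds which remain are frozen for a very long time.
\end{remark}

We now turn to efficiency. Here a {\it decision rule} is any function,
possibly randomized, of the agent's index, signal and sample count. Let
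$W_\infty=\lim W_n$.

\begin{thm}\label{ineff}
Let $k\geq 1$, and let $Q_0,Q_1$ be any mutually absolutely continuous laws.
Suppose the agents use decision rules, Bayesian or not, for which
$p_n\to 0$.

(i) Almost surely, $W_\infty\in\{0,\infty\}$. Moreover, $E[W_\infty]=\infty$.

(ii) Suppose $E[e^{t\ell}]<\infty$ for some $t>0$. Then there is $\rho>0$,
depending only on $k,Q_0,Q_1$, such that a.s. on $\{W_\infty>0\}$ we have
$W_n>n^\rho$ for infinitely many $n$.
\end{thm}

\begin{remark}\rm
If $p_n\not\to 0$, then $E[W_\infty]=\infty$ trivially. So learning from
uniform samples of fixed size is never efficient, whereas observing only the
immediate predecessor can be \cite{RV}. We do not obtain upper bounds on
$p_n$ for $k\geq 3$ or for asymmetric signals. Nor do we know whether the
exceptional set in Theorem \ref{inter}(i) is empty, or whether part (ii) of
that theorem holds for all $\sigma$.
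\end{remark}

Section 2 sets up the urn and collects estimates on it. The three theorems
are proved in section 3.

\section{The urn and some estimates}

Throughout this section, $k=2$ and (S) holds. Let $\F_n$ be generated by
$W_1,\ldots,W_n$, and define
$$x_n=E[X_n],\qquad q_n=E[X_n^2],\qquad
L_n=\log\frac{E[(1-X_n)^2]}{q_n},$$
$$\eps_n=H(L_n),\qquad \eps_n'=P(\ell<-L_n).$$

\subsection{The urn process}

\begin{prop}\label{urn}
The law of $\{W_n\}_{n\geq 1}$ is the same in both states,
$x_1=(1-\gamma)/2$, and
\begin{equation}\label{step}
P(W_{n+1}=W_n+1\mid\F_n)\ =\
X_n-\gamma X_n(1-X_n)-\eps_nX_n^2+\eps_n'(1-X_n)^2.
\end{equation}
\end{prop}

{\it Proof.} In either state, agent $1$ errs with probability
$1-H(0)=(1-\gamma)/2$. Suppose the law of $(W_1,\ldots,W_n)$ does not depend
on $\theta$. Then a divided sample is equally likely in the two states, and a
unanimous one has log-likelihood ratio $L_n$ in favor of the action it shows.
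So agent $n+1$ errs with probability $\eps_n'$, $(1-\gamma)/2$ or $1-\eps_n$,
according as her sample has $0$, $1$ or $2$ wrong actions. This gives
(\ref{step}) and completes the induction. \qed

The monotonicity in the next proposition is the familiar imitation principle
(cf. \cite{BF}, \cite{SS13}).

\begin{prop}\label{means}
(i) The sequence $x_n$ decreases to $0$, and
$(1-\gamma)x_n\leq p_{n+1}\leq x_n$.

(ii) The sequence $n^2q_n$ is nondecreasing, $L_n>0$, and
\begin{equation}\label{Lq}
\log\frac1{4q_n}\ \leq\ L_n\ \leq\ \log\frac1{q_n}\ \leq\ \log\frac{n^2}{x_1},
\qquad \eps_n'\ \leq\ 4q_n\eps_n.
\end{equation}

(iii) The sequence $n^\gamma x_n$ converges in $(0,\infty]$, and
\begin{equation}\label{xq}
n^\gamma x_n\ \asymp\ 1+\sum_{i<n}i^{\gamma-1}q_i.
\end{equation}
\end{prop}

{\it Proof.} Let $g(u)=E[(1-e^{u-\ell})_+]$. This function is positive and
decreases to $0$. By (\ref{sym}), $g(u)=H(u)-e^uP(\ell<-u)$, so $g(0)=\gamma$.
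Taking expectations in (\ref{step}),
\begin{equation}\label{prec}
p_{n+1}\ =\ (1-\gamma)x_n+(\gamma-g(L_n))q_n.
\end{equation}
As $q_n\leq x_n$, we get $p_{n+1}\leq x_n-g(L_n)q_n$. Also
$x_{n+1}=x_n+(p_{n+1}-x_n)/(n+1)$, so $x_n$ decreases and $x_n<1/2$. It follows
that $E[(1-X_n)^2]=q_n+1-2x_n$ exceeds $q_n$, and that it lies in $[1/4,1]$.
Together with (\ref{sym}) and $n^2q_n=E[W_n^2]$, this proves (ii).

In particular $g(L_n)\leq\gamma$, so $p_{n+1}\geq(1-\gamma)x_n$. If $x_n$ had a
positive limit, then $q_n\geq x_n^2$ and $g(L_n)$ would be bounded away from
$0$. Then $x_n-x_{n+1}\geq c/n$, which is impossible. This proves (i).

Finally, let $c_n=\prod_{i=2}^n(1-\gamma/i)\sim cn^{-\gamma}$. By (\ref{prec}),
$$\frac{x_n}{c_n}\ =\ x_1+\sum_{i=1}^{n-1}
\frac{(\gamma-g(L_i))q_i}{(i+1)c_{i+1}}.$$
Since $0\leq\gamma-g(L_i)\to\gamma$, part (iii) follows. \qed

\begin{remark}\label{one}\rm
For $k=1$, the same computation gives the closed recursion
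$$x_{n+1}\ =\ x_n-\frac{x_n}{n+1}\,g\Big(\log\frac{1-x_n}{x_n}\Big).$$
As $H(u+1)/2\leq g(u)\leq H(u)$, this yields
$p_{n+1}\sim x_n=(\log n)^{-1/\alpha+o(1)}$ for $0<\alpha<\infty$. For uniform
beliefs, it reads $x_{n+1}=x_n-x_n^2/(n+1)$.
\end{remark}

\subsection{Estimates on immigration}
By (\ref{xq}), it remains to control $q_n$. Set $\eps_0=H(0)$ and
$$\Lambda_n\ =\ -\log P(R_n=0)\ =\ -\sum_{i=0}^{n-1}\log(1-\eps_i).$$
The event that all of the first $n$ agents err is also central in \cite{RV}.
Since $1-\eps_i\geq 1-H(0)=x_1$, we have
\begin{equation}\label{Lam}
\sum_{i=0}^{n-1}\eps_i\ \leq\ \Lambda_n\ \leq\
\sum_{i=0}^{n-1}\frac{\eps_i}{1-\eps_i}\ \leq\ \frac1{x_1}\sum_{i=0}^{n-1}\eps_i.
\end{equation}

\begin{prop}\label{immig}
(i) We have $\Psi(\Lambda_n)+\log\Lambda_n\geq\log n$. In particular,
$\Lambda_n\to\infty$ and $\sum\eps_n=\infty$.

(ii) For $K\geq 1$ and $0<\eta<1$, there is $C=C(K,\eta)$ such that
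$$P(R_n<K)\ \leq\ Cx_1^{-K}e^{-(1-\eta)\Lambda_n}.$$
\end{prop}

{\it Proof.} For $1\leq i\leq n$, we have $q_i\geq P(R_i=0)\geq e^{-\Lambda_n}$,
and so $L_i\leq\Lambda_n$. By (\ref{Lam}), $\Lambda_n\geq nH(\Lambda_n)$, which
gives (i).

Whatever her sample, agent $i+1$ is right with probability at least $\eps_i$,
because $\eps_i\leq H(0)\leq 1-\eps_i'$. Hence $R_n$ dominates a sum of
independent Bernoulli variables with means $\eps_0,\ldots,\eps_{n-1}$. Therefore
$$P(R_n<K)\ \leq\ e^{-\Lambda_n}\sum_{j=0}^{K-1}
\Big(\sum_{i=0}^{n-1}\frac{\eps_i}{1-\eps_i}\Big)^j
\ \leq\ K(1+\Lambda_n/x_1)^Ke^{-\Lambda_n},$$
and (ii) follows. \qed

\subsection{Branching estimates}
The first estimate compares the mean of $R_n$ with that of a Yule process of
rate $1+\gamma$ with immigration. It shows that a herd which is intact at time
$m$ lasts until time $m^{1/\kappa}$.

\begin{prop}\label{delay}
Suppose $m\leq n\leq(\gamma/2)^{1/\gamma}m^{1/\kappa}$, and $\eps_i\leq 1/m$ for
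$m\leq i<n$. Then $q_n\geq e^{-\Lambda_m}/4$.
\end{prop}

{\it Proof.} By (\ref{step}) and Bernoulli's inequality,
$$E[R_{i+1}\mid\F_i]\ \leq\ \Big(1+\frac{1+\gamma}i\Big)R_i+\eps_i
\ \leq\ \Big(\frac{i+1}i\Big)^{1+\gamma}R_i+\eps_i.$$
Hence
$$E[R_n\mid R_m=0]\ \leq\ \frac1m\sum_{i=m}^{n-1}\Big(\frac n{i+1}\Big)^{1+\gamma}
\ \leq\ \frac1\gamma\Big(\frac nm\Big)^{1+\gamma}\ \leq\ \frac n2.$$
By Jensen's inequality, $E[X_n^2\mid R_m=0]\geq 1/4$. \qed

The second estimate goes in the other direction. It will matter that its
constants do not depend on $\mu$.

\begin{prop}\label{upper}
For $0<\eta<1$, there are positive $K$, $\delta$ and $C$, depending only on
$\eta$, with the following property. Suppose $\beta=2\gamma-\eta>0$ and
$x_m\leq\delta$, and let $\tau=\min\{n\geq m:R_n\geq K\}$. Then, for $n\geq m$,
\begin{eqnarray}
q_n&\leq&C\,E\big[\min\{1,\tau^{2+\beta}n^{-\beta}\}\big],\label{up1}\\
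q_n&\leq&C\big(x_1^{-K}e^{-(1-\eta)\Lambda_m}+m^{2+\beta}n^{-\beta}\big).\label{up2}
\end{eqnarray}
\end{prop}

{\it Proof.} Let $K=\lceil 16/\eta\rceil$. For $n\geq\tau$, consider the odds
$Z_n=W_n/R_n$. We drop the index $n$ and write $Y=1-X$, so that $Z=X/Y$ and
$n\geq R\geq K$.

A wrong action increases $Z^2$ by $2Z/R+1/R^2$. A right action multiplies it by
$(1+1/R)^{-2}\leq 1-2/R+3/R^2$. By (\ref{step}), a wrong action has probability
at most $f=X-\gamma XY+\eps'Y^2$, and
$$1-f\ =\ Y(1+\gamma X-\eps'Y)\ \in\ [0,2Y].$$
Therefore
$$E[Z_{n+1}^2-Z^2\mid\F_n]\ \leq\
\frac2R\big(fZ-(1-f)Z^2\big)+\frac f{R^2}+\frac{6YZ^2}{R^2}.$$
Since $R=nY$ and $X+YZ^2=Z$, the first term equals $2(\eps'Z-\gamma Z^2)/n$. The
second is at most $(Z+Z^2+\eps')/n^2$, and the third is at most $6Z^2/(nK)$.
With $s_n=\eps_n'+1/n$, we obtain
\begin{eqnarray*}
nE[Z_{n+1}^2-Z^2\mid\F_n]&\leq&-(2\gamma-7/K)Z^2+2s_nZ+s_n^2\\
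&\leq&-(\beta+\eta/2)Z^2+2Ks_n^2,
\end{eqnarray*}
where we used $2s_nZ\leq Z^2/K+Ks_n^2$ and $8/K\leq\eta/2$. Now iterate, noting
that $X_n\leq Z_n$ and $Z_\tau\leq\tau$. On $\{\tau\leq n\}$,
\begin{equation}\label{odds}
E[X_n^2\mid\F_\tau]\ \leq\ \tau^{2+\beta}n^{-\beta}+D_n,\qquad
D_n\ =\ 8K\sum_{i=m}^{n-1}\Big(\frac in\Big)^{\beta+\eta/2}\frac{s_i^2}i.
\end{equation}

Let $\Theta_n$ be the expectation in (\ref{up1}). As $X_n\leq 1$, we have
$q_n\leq\Theta_n+D_n$. For $m\leq i\leq n$, we have
$i^{-2}\leq\Theta_i\leq(n/i)^\beta\Theta_n$ and, by (\ref{Lq}),
$$s_i^2\ \leq\ 32q_i^2+2i^{-2}\ \leq\ 32\delta q_i+2\Theta_i.$$
Take $C=1+48K/\eta$ and $\delta=1/(32C)$. If $q_i\leq C\Theta_i$ for
$m\leq i<n$, then $s_i^2\leq 3\Theta_i$ for these $i$, and
$$q_n\ \leq\ \Theta_n\Big(1+24K\sum_{i<n}\Big(\frac in\Big)^{\eta/2}\frac1i\Big)
\ \leq\ C\Theta_n.$$
So (\ref{up1}) holds by induction. Finally, $\tau=m$ on $\{R_m\geq K\}$. Hence
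(\ref{up2}) follows from Proposition \ref{immig}(ii), after enlarging $C$. \qed

\subsection{Regeneration estimate}
We now show that one large excess of immigration forces infinitely many
more.

\begin{prop}\label{cycle}
Fix $0<\gamma_0<1$, $0<\eta\leq\gamma_0/12$ and $a>1/b$, where
$b=2\gamma_0-2\eta$. Let $\delta$ be as in Proposition \ref{upper}. There are
$M$ and $n_*$, depending only on $\gamma_0,\eta,a$, with the following property.
Suppose $\gamma\geq\gamma_0$, and some integer $n_0\geq n_*$ satisfies

(A) $x_{n_0}\leq\delta$ and $x_1\geq n_0^{-2}$,

(B) $\Psi(u)\geq au$ and $\Psi((1+3\eta)u)\leq\frac54\Psi(u)$ for all
$u\geq 24\log n_0$,

(C) $\Lambda_{n_0}\geq M\log n_0$.

\noindent Then
$$\limsup_{n\to\infty}\frac{\Lambda_n}{\log n}=\infty\qquad and\qquad
\liminf_{n\to\infty}\frac{\log(1/q_n)}{\log n}\ \leq\ \frac\kappa{(1-2\eta)a}.$$
\end{prop}

{\it Proof.} Let $K,C$ be as in Proposition \ref{upper}, and put
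$$A=\lceil 5/\eta\rceil,\qquad M=(2K+1+2A^2)/\eta.$$
We take $n_*\geq 8C$, and increase it below in ways which depend only on
$\gamma_0,\eta,a$. Let
$$n_1=n_0^A,\qquad h=\Lambda_{n_1}\geq M\log n_0,\qquad v=(1-2\eta)h.$$

We first show that immigration nearly stops after time $n_1$. Note that
$2+\beta<4$ in (\ref{up2}). For $n_1\leq n\leq n_1^A$, that bound with $m=n_0$
gives
$$8q_n\ \leq\ n_0^{2K+1-(1-\eta)M}+n_0^5n^{-2\gamma_0+\eta}\ \leq\ n^{-2}+n^{-b}.$$
For $n\geq n_1^A$, the same bound with $m=n_1$ gives
$$8q_n\ \leq\ n_0^{2K+1}e^{-(1-\eta)h}+n_1^5n^{-2\gamma_0+\eta}\ \leq\ e^{-v}+n^{-b}.$$
By (\ref{Lq}), $L_n\geq\min\{b\log n,v\}$ for all $n\geq n_1$. Since
$b\geq 22\eta$ and $M\geq 24A^2$, both terms of the minimum exceed $24\log n_0$.
So, by (B),
\begin{equation}\label{stop}
\eps_n\ \leq\ n^{-ab}+H(v)\qquad{\rm for\ }n\geq n_1.
\end{equation}

Next, let $m=\lfloor 1/(2H(v))\rfloor$. As $a>1/2$, we have
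$\Psi(v)\geq av\geq 10A^2\log n_0$, and so $m\geq n_1$. Recall $ab>1$. For large
$n_*$, (\ref{stop}) gives $\eps_i\leq 1/2$ for $i\geq n_1$, and $\eps_i\leq 1/m$
for $i\geq m$. It also gives
$$\Lambda_m\ \leq\ h+2\sum_{i=n_1}^{m-1}\eps_i\ \leq\ h+2.$$
Let $N=\lfloor c_0m^{1/\kappa}\rfloor$, where
$c_0=(\gamma_0/2)^{1/\gamma_0}\leq(\gamma/2)^{1/\gamma}$. By Proposition
\ref{delay},
\begin{equation}\label{plateau}
q_n\ \geq\ e^{-h-4}\qquad{\rm for\ }m\leq n\leq N.
\end{equation}

On this range, $L_n\leq h+4\leq(1+3\eta)v$ when $n_*$ is large. Hence, by (B),
$\eps_n\geq H(v)^{5/4}\geq(2m+2)^{-5/4}$. Since $\kappa<1/2$, we have
$N\geq c_0m^2-1$. For large $n_*$, it follows that $N>n_0$ and
$$\Lambda_N\ \geq\ (N-m)(2m+2)^{-5/4}\ \geq\ N^{1/3}\ \geq\ M\log N.$$

Thus $N$ satisfies (A)--(C) in place of $n_0$, and the construction can be
repeated indefinitely. Along the resulting sequence, $\Lambda_N\geq N^{1/3}$ and
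$h\to\infty$. Moreover, $\log(1/q_N)\leq h+4$ by (\ref{plateau}), while
$$\kappa\log N\ \geq\ \Psi(v)-O(1)\ \geq\ a(1-2\eta)h-O(1).$$
Both claims follow. \qed

\section{Proof of main results}

Each theorem is treated in its own subsection. From here on, constants may
depend on the signal law.

\subsection{Rates with two observations}

\noindent{\bf Proof of Theorem \ref{rate}.} If $\sum i^{\gamma-1}q_i=\infty$,
then $n^\gamma p_n\to\infty$ by Proposition \ref{means}. Suppose the sum is
finite. Since $q_i\geq q_n/4$ for $n\leq i\leq 2n$, we have $n^\gamma q_n\to 0$.
By (\ref{prec}), $n^\gamma p_n\to(1-\gamma)\lim n^\gamma x_n\in(0,\infty)$. This
proves part (i).

For part (ii), we show that the sum is finite. For large $n$ we have
$\eps_n\leq\gamma$, and then (\ref{step}) gives
$E[X_{n+1}\mid\F_n]\geq(1-\gamma/(n+1))X_n$. By Jensen's inequality, $q_n/c_n^2$
is eventually nondecreasing, where $c_n\sim cn^{-\gamma}$ is as in the proof of
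Proposition \ref{means}. If this sequence is bounded, then
$q_n=O(n^{-2\gamma})$ and the sum is finite.

Otherwise $n^{2\gamma}q_n\to\infty$. By hypothesis,
$\eps_n\geq cq_n^{1/(2\gamma)}$, so $n\eps_n\to\infty$ and
$\Lambda_n/\log n\to\infty$. Now (\ref{up2}), with $\eta=\gamma/2$ and
$m=\lceil n^{\gamma/16}\rceil$, gives $q_n=O(n^{-5\gamma/4})$. The sum is again
finite.

For part (iii), fix $a>\alpha$ and a small $\eta>0$. Let $\tau$ be as in
Proposition \ref{upper}, for a fixed $m$ with $x_m\leq\delta$. By Proposition
\ref{immig}, $\Lambda_n\geq a^{-1}\log n$ for large $n$, and so
$P(\tau>n)=O(n^{-(1-\eta)/a})$. Hence $E[\tau^{(2+\beta)t}]<\infty$ for
$$t\ =\ \min\Big\{1,\ \frac{1-2\eta}{a(2+\beta)}\Big\}.$$
Since $\min\{1,y\}\leq y^t$, (\ref{up1}) gives $q_n=O(n^{-\beta t})$. As
$\eta\downarrow 0$, we have $\beta/(2+\beta)\to\kappa$. Letting also
$a\downarrow\alpha$,
\begin{equation}\label{qrate}
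q_n\ \leq\ n^{-\min\{2\gamma,\ \kappa/\alpha\}+o(1)}.
\end{equation}
Part (iii) now follows from (\ref{xq}).

For part (iv), let $\lambda=\min\{\gamma,\kappa+\kappa/\alpha\}$. We claim that
$\eps_n'\leq n^{-\lambda+o(1)}$. If $\alpha<\infty$, this follows from
(\ref{qrate}), because $\eps_n'\leq 4q_n\eps_n=q_n^{1+\alpha+o(1)}$.

If $\alpha=\infty$, fix $0<s<\kappa$, and take $\eta$ so small that
$s(2+\beta)<\beta$. With $m=\lceil n^s\rceil$, (\ref{up2}) gives
$$L_n\ \geq\ \min\{(1-2\eta)\Lambda_m,\ c\log n\}$$
for some $c>0$ and all large $n$. Here $\Psi(c\log n)/\log n\to\infty$, and
$\Psi(\Lambda_m)\geq(s-o(1))\log n$ by Proposition \ref{immig}(i). By regular
variation, the limit of $\Psi((1-2\eta)u)/\Psi(u)$ as $u\to\infty$ tends to $1$
as $\eta\downarrow 0$. Letting $\eta\downarrow 0$ and then $s\uparrow\kappa$, we
get $\eps_n'\leq\eps_n\leq n^{-\kappa+o(1)}$. This proves the claim.

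Now fix a small $\eta$ and an $m$ with $x_m\leq\delta$. By Proposition
\ref{immig}, $\tau<\infty$ a.s. The claim and (\ref{odds}) give
$$E[X_n^2\mid\F_\tau]\ \leq\ (\tau^4+C)n^{-2\lambda+\eta}\qquad
{\rm on\ }\{\tau\leq n\}.$$
By Markov's inequality and Borel-Cantelli, a.s. $X_n\leq n^{-\lambda+\eta}$ for
all large $n$ of the form $2^j$. As $nX_n$ is nondecreasing and $\eta$ is
arbitrary, part (iv) follows. \qed

\subsection{Intermittency}
We first identify the intermittent laws in terms of $\Lambda_n$.

\begin{prop}\label{dich}
Suppose $\mu$ has tail index $\alpha\in(1/(2\gamma),\infty]$.

(i) If $\Lambda_n/\log n$ is unbounded, then $\mu$ is intermittent.

(ii) If $\Lambda_n/\log n$ is bounded and $\alpha<\infty$, then
$\liminf r_n=\min\{\gamma,1/\alpha\}>\kappa/\alpha$.
\end{prop}

{\it Proof.} For (i), take $\gamma_0=\gamma$, $a\in(1/(2\gamma),\alpha)$ and
$\eta$ small. Conditions (A) and (B) of Proposition \ref{cycle} hold for all
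large $n_0$, and (C) holds for infinitely many. Since
$p_{n+1}\geq(1-\gamma)q_n$, letting $\eta\downarrow 0$ and $a\uparrow\alpha$ gives
$\liminf r_n\leq\kappa/\alpha$. The reverse inequality is trivial when
$\alpha=\infty$. Otherwise it is Theorem \ref{rate}(iii), because
$\kappa/\alpha<2\gamma\kappa<\gamma$.

Next, fix an integer $A\geq 1$. There are arbitrarily large $m$ with
$\Lambda_m\geq 3A\log m$. For such $m$, put $n=m^A$. By (\ref{up2}) with
$\eta=\gamma/2$, we have $q_i\leq Cm^4i^{-3\gamma/2}$ for $m\leq i\leq n$. Then
(\ref{xq}) gives $n^\gamma x_n=O(n^{4/A})$. As $A$ is arbitrary,
$\limsup r_n\geq\gamma$, and equality holds by Theorem \ref{rate}(i).

For (ii), recall that $q_i\geq q_n/4$ for $n\leq i\leq 2n$. Therefore
$$nH(\log(4/q_n))\ \leq\ \Lambda_{2n}\ =\ O(\log n),$$
and so $q_n\leq n^{-1/\alpha+o(1)}$. By (\ref{xq}),
$\liminf r_n\geq\min\{\gamma,1/\alpha\}$. On the other hand,
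$\sum\eps_n=\infty$ and $\eps_n=q_n^{\alpha+o(1)}$, so
$q_n\geq n^{-1/\alpha-o(1)}$ along a subsequence. Together with Theorem
\ref{rate}(i), this gives the reverse inequality. \qed

\noindent{\bf Proof of Theorem \ref{inter}.} For part (i), Proposition
\ref{dich} shows that $\mu\in{\cal M}(\alpha,\gamma)$ is intermittent exactly
when $\Lambda_n/\log n$ is unbounded. It also gives the assertion about the
other laws. Fix $\gamma_0=\gamma$, $a\in(1/(2\gamma),\alpha)$, and $\eta$
admissible in Proposition \ref{cycle}. Note that $1+3\eta<5/4$.

\vskip .2cm
{\it Openness.} Let $\mu$ be intermittent. There is $u_0$ such that the two
inequalities in (B) hold for $u\geq u_0$ and for all laws in some neighborhood
of $\mu$. Choose $n_0\geq n_*$ with $24\log n_0\geq u_0$, such that $\mu$
satisfies (A) and (C) with strict inequalities.

Convergence in $d$ implies locally uniform convergence on $[0,\infty)$ of $H$,
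and hence of
$$P(\ell<-u)\ =\ e^{-u}H(u)-\int_u^\infty e^{-y}H(y)\,dy.$$
By induction from (\ref{step}), $x_{n_0}$ and $\Lambda_{n_0}$ are continuous
functions of the law. So (A)--(C) hold in a neighborhood of $\mu$, and
Proposition \ref{cycle} applies throughout it.

\vskip .2cm
{\it Density.} Let $\mu\in{\cal M}(\alpha,\gamma)$. We first check that $L_n$ is
nearly monotone. By (\ref{step}), (\ref{Lq}) and $p_{n+1}\leq x_n$,
$$q_{n+1}\ \leq\ q_n+\frac{2\eps_n'x_n}n+\frac{p_{n+1}+q_n}{n^2}
\ \leq\ q_n\Big(1+\frac{8x_n}n+\frac2{n^2x_n}\Big),$$
where the last step uses $x_n^2\leq q_n\leq x_n$. By Theorem \ref{rate},
$cn^{-\gamma}\leq x_n\leq Cn^{-c}$ for some $c,C>0$. So the product of the
factors on the right converges, and there is $C_1$ with $L_i\geq L_n-C_1$ for
all $i\geq n$.

For integers $U\geq 1$, let $t_U=\min\{n:L_n>U\}$. By (\ref{Lq}) and
(\ref{qrate}),
\begin{equation}\label{tU}
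U/2-O(1)\ \leq\ \log t_U\ \leq\ O(U).
\end{equation}
Since $\sum\eps_n=\infty$, we have $\sum_Ut_{U+1}H(U-C_1)=\infty$. Hence
$t_UH(U-1-C_1)\geq U^{-2}$ for infinitely many $U$. Along these $U$,
\begin{equation}\label{touch}
t_UH(U+1)\ \geq\ e^{-o(U)}.
\end{equation}

Fix $0<\zeta<1$, take such a $U$ large, and let $V=(1+\zeta)U$. We modify $\mu$
on the positive axis. Move the mass at each $u\in[U+1,V]$ to a uniform point of
$[V,V+1]$ with probability $w(u)$, and to a uniform point of $[U,U+1/2]$
otherwise. Choose $w(u)$ so that the mean of $e^{-\ell}$ after the move is
$e^{-u}$. Then $1/3<1-e^{-1/2}\leq w(u)\leq 1$. Extend the result to the
negative axis by (\ref{sym}), and call it $\tilde\mu$.

The move preserves both the mass of $[U,\infty)$ and the integral of
$e^{-\ell}$ over it. So $\tilde\mu$ is a probability, and $H(u)$ and
$P(\ell<-u)$ are unchanged for $0\leq u\leq U$ and for $u\geq V+1$. In
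particular, $\tilde\mu\in{\cal M}(\alpha,\gamma)$. Also,
$$d(\mu,\tilde\mu)\ \leq\ \frac{\Psi(V+1)-\Psi(U)}U\ =\ \alpha\zeta+o(1),
\qquad \tilde H(V)\ \geq\ \frac13H(U+1).$$

Since $L_n\leq U$ for $n<t_U$, the urns for $\mu$ and $\tilde\mu$ have the same
law up to time $t_U$. Let $n_0=\lfloor t_Ue^{\zeta U/4}\rfloor$. As
$n^2\tilde q_n$ is nondecreasing, for $t_U\leq n\leq n_0$ we have
$$\tilde L_n\ \leq\ U+\log 4+2\log\frac n{t_U-1}\ \leq\ V.$$
Therefore, by (\ref{touch}),
$$\tilde\Lambda_{n_0}\ \geq\ n_0\tilde H(V)\ \geq\ e^{\zeta U/4-o(U)}.$$
In view of (\ref{tU}), $\tilde\mu$ satisfies (C) for large $U$. It satisfies (B)
because $24\log n_0>V+1$, and (A) because $\tilde x_{n_0}\leq x_{t_U}\to 0$ and
$\tilde x_1=x_1$. So $\tilde\mu$ is intermittent. As $\zeta$ is arbitrary, part
(i) is proved.

\vskip .2cm
For part (ii), $\ell$ has law $N(\sigma^2/2,\sigma^2)$. Take $\gamma_0=3/4$,
$a=1$, $\eta=1/100$ and $n_0=\lceil e^{\sigma^2/8}\rceil$. For large $\sigma$, we
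have $\gamma\geq\gamma_0$, $n_0\geq n_*$ and
$e^{-\sigma^2/7}\leq x_1\leq\delta$, so (A) holds. For $n<n_0$, (\ref{Lq}) gives
$$L_n\ \leq\ \sigma^2/4+\sigma^2/7\ <\ \sigma^2/2.$$
Hence $\eps_n\geq 1/2$ and $\Lambda_{n_0}\geq n_0/2$, which gives (C).

Finally, let $u\geq 24\log n_0\geq 3\sigma^2$, and put
$z=u/\sigma-\sigma/2\geq 5u/(6\sigma)$. Uniformly in such $u$, as
$\sigma\to\infty$,
$$u\ \leq\ z^2/2\ \leq\ \Psi(u)\ \leq\ (1+o(1))z^2/2.$$
Replacing $u$ by $(1+3\eta)u$ multiplies $z$ by at most $1.036$, so (B) holds.
Propositions \ref{cycle} and \ref{dich}(i) complete the proof. \qed

\subsection{Inefficiency for every sample size}
We use the following form of the conditional Borel-Cantelli lemma
\cite{F}. If $\xi_n\in[0,1]$ are adapted, then almost surely the partial sums of
$\xi_n$ and of $E[\xi_n\mid\F_{n-1}]$ are either both bounded, or both unbounded
with ratio tending to $1$.

\vskip .2cm
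\noindent{\bf Proof of Theorem \ref{ineff}.} Let $S_n$ be the number of the
first $n$ agents who take action $1$, and let $Y_n=S_n/n$. Write $P_\theta$ and
$E_\theta$ for probability and expectation given $\theta$. Let $f_j^\theta(n)$
be the probability in state $\theta$ that agent $n+1$ takes action $1$ when her
sample count is $j$. Then
\begin{eqnarray}
P_\theta(S_{n+1}>S_n\mid\F_n)&\geq&
(1-Y_n)^k\big(f_0^\theta(n)+kf_1^\theta(n)Y_n\big),\label{lo}\\
P_\theta(S_{n+1}>S_n\mid\F_n)&\leq&
f_0^\theta(n)+kf_1^\theta(n)Y_n+k^2Y_n^2.\label{hi}
\end{eqnarray}
By mutual absolute continuity, the same finite action histories have positive
probability in the two states.

It is enough to prove the almost sure claims under $P_0$, where $W_n=S_n$, since
the states can be interchanged. We show that if either claim fails, then with
positive $P_1$-probability $Y_n\leq 1/2$ for all large $n$. This contradicts
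$p_n\to 0$.

For part (i), suppose $P_0(0<W_\infty<\infty)>0$. By (\ref{lo}) and the lemma,
$$\sum_n\big(f_0^0(n)+f_1^0(n)/n\big)\ <\ \infty.$$
Truncating $dQ_1/dQ_0$ shows that for each $\zeta>0$ there is $C$ with
$f_j^1(n)\leq\zeta+Cf_j^0(n)$ for all $j,n$. Hence $f_0^1(n)\to 0$, and
$kf_1^1(n)\leq 1/4+b_n$, where $b_n\geq 0$ and $\sum b_n/n<\infty$.

We now use a standard trapping argument for urns (cf. \cite{HLS}). Let
$y=1/(4k^2)$. For large $n$, on $\{y/2\leq Y_n\leq y\}$, (\ref{hi}) gives
$$E_1[Y_{n+1}-Y_n\mid\F_n]\ \leq\ b_n/n.$$
For all large $m$, the event $\{Y_m\leq y/2\}$ has positive probability under
$P_0$, and so under $P_1$. Condition on it. By Doob's inequality, the
martingale part of $Y_n-Y_m$ stays in $[-y/8,y/8]$ for all $n\geq m$, with
probability at least $1-64/(y^2m)$. On that event, after any visit to
$[0,y/2]$, the process can gain at most
$$\frac1m+\sum_{n\geq m}\frac{b_n}n+\frac y4$$
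by the time it next leaves $(y/2,y]$. For large $m$ this is less than $y/2$.
So $Y_n\leq y$ for all $n\geq m$ with positive probability, the desired
contradiction. As the first agent errs with positive probability, it follows
also that $E[W_\infty]=\infty$.

For part (ii), H\"older's inequality gives $f_j^1(n)\leq C_2f_j^0(n)^s$, with
$s=t/(1+t)$ and $C_2$ depending only on $t,Q_0,Q_1$. Choose $0<\rho<1/2$ with
$kC_2(2\rho)^s<s/4$. Suppose that, with positive $P_0$-probability,
$1\leq S_n\leq n^\rho$ for all large $n$.

Apply the lemma to $S_{i+1}-S_i$ and to $(S_{i+1}-S_i)/\max\{S_i,1\}$. The sum of
the latter over $i<n$ is at most $2+\log\max\{S_n,1\}$. By (\ref{lo}), for
large $n$,
$$\sum_{i<n}f_0^0(i)=O(n^\rho),\qquad \sum_{i<n}\frac{f_1^0(i)}i\ \leq\ 2\rho\log n.$$
By H\"older's inequality again, for large $n$,
\begin{equation}\label{sub}
\sum_{i<n}f_0^1(i)=O(n^{1-s/2}),\qquad
k\sum_{i<n}\frac{f_1^1(i)}i\ \leq\ \frac s4\log n.
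\end{equation}

For large $m$, the event $\{S_m\leq m^\rho\}$ has positive $P_1$-probability.
Condition on it, and let $T=\min\{n\geq m:S_n>n^{1-s/8}\}$, so that $T>m$. For
$m\leq n<T$, (\ref{hi}) bounds the mean increment of $S_n$ by that of a
branching process with immigration, namely by
$$f_0^1(n)+\Big(\frac{kf_1^1(n)}n+k^2n^{-1-s/8}\Big)S_n.$$
By (\ref{sub}), the conditional mean of $S_{n\wedge T}$ is at most
$Cn^{1-s/4}$ for $n\geq m$, with $C$ independent of $m$. By Markov's
inequality, $\{n/2<T\leq n\}$ has conditional probability $O(n^{-s/8})$. Summing
over $n=2m,4m,\ldots$, the conditional probability that $T<\infty$ is
$O(m^{-s/8})$, which is less than $1$ for large $m$. Hence $Y_n\to 0$ with
positive $P_1$-probability, a contradiction. \qed

\begin{thebibliography}{99}
\bibitem{F}
Freedman, D. (1973) Another note on the Borel-Cantelli lemma and the strong
law, with the Poisson approximation as a by-product. {\it Ann. Probab.}
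{\bf 1} 910-925.
\end{thebibliography}

\end{document}
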